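\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\mst}{\mathrm{MST}}

\title{Short Proofs of Optimal Bounds for Tree Covers and Spanners\\ in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
La, Le, Solomon, Than, Vinayak, Yang and Zhang recently proved two theorems about metrics of constant doubling dimension $d$:
\begin{enumerate}
\item On some $n$-point ultrametrics, every $(1+\eps)$-spanner has $\Omega(n\eps^{-d})$ edges and lightness $\tilde\Omega(\eps^{-(d+1)})$.
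\item Every such metric has a $(1+\eps)$-tree cover by $\tilde O(\eps^{-d})$ trees of maximum degree $O(1)$.
\end{enumerate}
The second is their main technical result, and its proof involves several stages of merging, relabeling and rerouting. We give short, self-contained proofs of both theorems:
\begin{enumerate}
\item One ultrametric and one inequality give the lower bounds on size, lightness and maximum degree together, for every $d\ge1$.
\item A tree cover of bounded degree is obtained by repeatedly attaching roots to other roots, and then replacing every star by a path. This also strengthens the theorem: the maximum degree is $3$ and the number of trees is $O(\eps^{-d}\log(1/\eps))$, which is tight up to a factor depending only on $d$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Low-Dimensional Euclidean Spaces}

View a finite metric space $(X,d_X)$ as a complete graph in which the edge $(x,y)$ has length $d_X(x,y)$. A spanning subgraph $G$ is a \emph{$(1+\eps)$-spanner} if $d_G(x,y)\le(1+\eps)d_X(x,y)$ for all $x,y\in X$. Its \emph{lightness} is its total length $w(G)$ divided by the length $w(\mst_X)$ of a minimum spanning tree. A \emph{$(1+\eps)$-tree cover} is a family of spanning trees such that each pair $x,y$ satisfies $d_T(x,y)\le(1+\eps)d_X(x,y)$ in at least one tree $T$ of the family. The union of these trees is a $(1+\eps)$-spanner.

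In $\mathbb R^d$, for constant $d\ge2$, Le and Solomon~\cite{LS19} showed that the right bounds for spanners are $\Theta(n\eps^{-d+1})$ edges and lightness $\tilde\Theta(\eps^{-d})$.\footnote{A tilde hides factors polylogarithmic in $1/\eps$. Constants may depend on $d$, except in degree bounds for trees and in Remark~\ref{rem:dim}. In asymptotic bounds, $\log(1/\eps)$ stands for $\max\{1,\log_2(1/\eps)\}$.} Euclidean tree covers go back to Arya et al.~\cite{ADMSS95}, who used $O(\eps^{-d}\log(1/\eps))$ trees. Chang et al.~\cite{CCL24} saved a factor of $1/\eps$ and bounded the degree of each tree by an absolute constant.

\subsection{Doubling Metrics}

\subsubsection{Doubling Spanners}

In doubling dimension $d$, the known spanners have $\tilde O(n\eps^{-d})$ edges~\cite{GGN04,CGMZ05} and lightness $\tilde O(\eps^{-(d+1)})$~\cite{LS23}. La et al.~\cite{La26} proved that the loss of $1/\eps$ against the Euclidean bounds is necessary. Their main example is a perfect tree. They use a second example for the lightness when $d=1$, and a third to show that maximum degree $\Omega(\eps^{-d}\log(1/\eps))$ can be necessary.

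\subsubsection{Doubling Tree Covers}

Bartal, Fandina and Neiman~\cite{BFN19} gave a simple cover with $O(\eps^{-d}\log(1/\eps))$ trees of unbounded degree. La et al.~\cite{La26} obtained absolute constant degree with $\tilde O(\eps^{-d})$ trees, and we know of no other proof of this theorem. Their first phase builds a tree on copies of the points, one copy per level of a net-tree, merging and relabeling copies along the way. Their second phase applies the rerouting procedure of Chan et al.~\cite{CGMZ05} three times, and replaces stars by binary trees as in~\cite{CCL24}. The stretch becomes $1+O(d\eps\log(1/\eps))$, so rescaling $\eps$ gives $O(\eps^{-d}\log^{d+1}(1/\eps))$ trees.

\begin{question}\label{q:simple}
Is there a direct construction of bounded-degree tree covers in doubling metrics? Can it avoid the additional logarithmic factors?
\end{question}

\subsection{Our contribution}

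We first derive the lower bounds of~\cite{La26} from a single space. The original arguments are already short, and the gain here is that three constructions become one.

\begin{restatable}{theorem}{LowerBound}\label{thm:lower}
Fix an integer $d\ge1$. Let $\eps\in(0,1)$ and $n\ge2^d$ satisfy $\eps^{-d}=O(n)$. Then there is an $n$-point ultrametric of doubling dimension $d$ on which every $(1+\eps)$-spanner has
\begin{enumerate}
\item $\Omega(n\eps^{-d})$ edges;
\item lightness $\Omega(\eps^{-(d+1)})$ if $d\ge2$, and $\Omega(\eps^{-2}/\log(1/\eps))$ if $d=1$;
\item maximum degree $\Omega(\min\{n,\ \eps^{-d}\log(1/\eps)\})$.
\end{enumerate}
\end{restatable}

The condition $n\ge 2^d$ only reflects that a smaller space cannot have dimension $d$. Our main contribution is a short proof of the tree cover theorem of~\cite{La26}, in a sharper form that answers both parts of Question~\ref{q:simple}.

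\begin{restatable}{theorem}{TreeCover}\label{thm:cover}
Let $(X,d_X)$ be a finite metric of doubling dimension $d$, and let $\eps\in(0,1)$. Then $X$ has a $(1+\eps)$-tree cover consisting of $O(\eps^{-d}\log(1/\eps))$ trees, each of maximum degree at most $3$.
\end{restatable}

Taking the union of the trees and applying Theorem~\ref{thm:lower}(3) shows that this number of trees is tight for covers of constant degree. The degree $3$ cannot be lowered either (Remark~\ref{rem:paths}). Both proofs are given in full and use no result from the literature.

\subsection{Technical Overview}

We outline the proof of Theorem~\ref{thm:cover}. Each tree is grown from singletons in rounds, where round $i$ works at scale $100^i$. In each round we take a net of the \emph{current roots} and attach every other root to its nearest net point. Once every $h=O(\log(1/\eps))$ rounds, we also join pairs of roots by long edges, according to a prescribed matching. Since we only attach roots to roots, the result is automatically a tree. Since the net is chosen afresh, we may insist that it contain the roots that the matching needs. No copying or relabeling of points is involved.

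The analysis rests on one estimate. When we are about to add the long edges of round $i$,
\[
\text{every edge created so far in round $j$ has length at most }10^{i+j}.
\]
This holds for short and long edges alike. Moreover, a vertex gains only $2^{O(d)}$ children per round, because the scale grows by a constant factor. So we can replace each star by a path that visits the children in order of arrival. The degree drops to $3$, and all detours are bounded by geometric series.

\paragraph{Sources of the ideas.}
Growing a forest from the bottom up and splitting the scales into residue classes follows~\cite{BFN19}. Well-separated matchings of net points appear in~\cite{FL22,KLMS22}, and La et al.~\cite{La26} recognized their use for bounding the degree. Replacing stars by paths is the classical left-child right-sibling representation~\cite[\S2.3.2]{Knuth}. Khuller, Raghavachari and Young~\cite{KRY96} used such a replacement to find light spanning trees of degree $3$, and rerouting through earlier neighbors is also the idea of~\cite{CGMZ05}. What we add is the seeded net of roots and the estimate above, which together make this one operation sufficient. For Theorem~\ref{thm:lower}, the argument that forces edges is from~\cite{La26}, and our space is an extension of their example for the maximum degree.

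\section{Preliminaries}

All metrics are finite and have at least two points, and balls are closed. The \emph{doubling dimension} is the least $d$ such that every ball is covered by at most $2^d$ balls of half its radius. An \emph{ultrametric} satisfies $d_X(x,y)\le\max\{d_X(x,z),d_X(z,y)\}$ for all $x,y,z$.

\begin{definition}[$r$-net]
A set is \emph{$r$-separated} if its points are pairwise more than $r$ apart. An \emph{$r$-net} of $Y\subseteq X$ is a maximal $r$-separated subset of $Y$.
\end{definition}

Every point of $Y$ is within distance $r$ of any $r$-net of $Y$, and every $r$-separated subset of $Y$ extends to an $r$-net.

\begin{lemma}[Packing]\label{lem:packing}
In doubling dimension $d$, a ball of radius $R\ge r$ contains at most $(4R/r)^d$ points of an $r$-separated set.
\end{lemma}
\begin{proof}
Halving the radius $\lceil\log_2(2R/r)\rceil$ times covers the ball by at most $(4R/r)^d$ balls of radius at most $r/2$. Each contains at most one point of the set.
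\end{proof}

\section{Sparsity, Lightness and Degree Lower Bounds}

\LowerBound*

Put $q=2^d$. Consider a rooted tree in which each node has at most $q$ children. Give the leaves label $0$ and the other nodes positive labels, so that the label of a child is at most half that of its parent. Define the distance between two leaves to be the label of their lowest common ancestor.

\begin{claim}\label{clm:hst}
The leaves form an ultrametric. If some node has $q$ children, its doubling dimension is $d$.
\end{claim}
\begin{proof}
The higher of the lowest common ancestors of $x,z$ and of $z,y$ is a common ancestor of $x,y$. This gives the ultrametric inequality. A ball of radius $r$ is the leaf set of a node of label at most $r$. So it is a single point or a union of at most $q$ sets of diameter at most $r/2$. Conversely, take a node of label $r$ with $q$ children and one leaf below each child. These leaves lie in a ball of radius $r$, and no ball of radius $r/2$ contains two of them.
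\end{proof}

Let $k\ge0$ be the largest integer with $2^k<1/\eps$ and $q^k<n$, and put $m=q^k$. Maximality and $\eps^{-d}=O(n)$ give $m=\Theta(\eps^{-d})$ and $2^k=\Theta(1/\eps)$. If $k=0$, then $\eps=\Omega(1)$ and the three bounds hold for every connected graph, so any $n$-point space of dimension $d$ from Claim~\ref{clm:hst} will do. Assume $k\ge1$, so that $k=\Theta(\log(1/\eps))$, and put $t=\lfloor(n-1)/m\rfloor\ge1$.

Start with a single leaf $o=y_0$. For $s=1,\dots,t+1$, let $T_s$ be a perfect $q$-ary tree of height $k$ whose nodes at height $j\ge1$ have label $2^{s+j}$. Let $y_s$ be a new node of label $2^{s+k+1}$ whose children are $y_{s-1}$ and the root of $T_s$. Prune $T_{t+1}$ until exactly $n$ leaves remain in total, and let $X$ be the resulting space. By Claim~\ref{clm:hst}, it is an ultrametric of doubling dimension $d$. Write $B_s$ for the leaf set of $T_s$, and let $G$ be a $(1+\eps)$-spanner of $X$.

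\begin{claim}\label{clm:forced}
$G$ contains every edge inside each $B_s$, and every edge from $o$ to $B_s$ for $s\le k$.
\end{claim}
\begin{proof}
Let $(x,y)$ be such an edge. Its length is at most $2^{s+k+1}$, so $\eps\, d_X(x,y)<2^{s+1}$. Each of $x,y$ is at distance at least $2^{s+1}$ from every other point. For any third point $z$, one of $d_X(x,z)$ and $d_X(z,y)$ is at least $d_X(x,y)$. Hence
\[
d_X(x,z)+d_X(z,y)\ \ge\ d_X(x,y)+2^{s+1}\ >\ (1+\eps)d_X(x,y),
\]
and every path from $x$ to $y$ through a third point is too long.
\end{proof}

\paragraph{Size and degree lower bounds.}
By Claim~\ref{clm:forced}, $G$ has at least $t\binom m2=\Omega(nm)$ edges, and $o$ has degree at least $\min\{n-1,km\}$.

\paragraph{Lightness lower bound.}
At least $m^2/4$ pairs in $B_t$ are at distance $2^{t+k}$, so $w(G)\ge2^{t+k}m^2/4$. To bound $w(\mst_X)$, visit the leaves from left to right. A node with $c$ children contributes $c-1$ edges to this path, each as long as its label. Put $\sigma=\sum_{j=0}^{k-1}(2/q)^j$. Then $y_s$ and $T_s$ contribute at most
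\[
2^{s+k+1}+\sum_{j=1}^kq^{k-j+1}2^{s+j}\ \le\ 2^{s+1}m(1+\sigma)\ \le\ 2^{s+2}m\sigma .
\]
Summing over $s\le t+1$ gives $w(\mst_X)\le2^{t+4}m\sigma$, so the lightness is at least $2^km/(64\sigma)$. Since $\sigma\le2$ for $d\ge2$ and $\sigma=k$ for $d=1$, Theorem~\ref{thm:lower} follows.\qed

\section{Degree-Three Tree Cover}

\TreeCover*

Put $\kappa=400^d$ and $r_i=100^i$. Let $h$ be the least integer with
\begin{equation}\label{eq:h}
10^{h-3}\ge22\kappa/\eps .
\end{equation}
Scale the metric so that distinct points are at distance at least $10^h$.

\subsection{Phase 1: Attaching Roots}

For $i\ge0$, let $N_i$ be an $r_{i-1}$-net of $X$, and let $E_i$ be the set of pairs $\{u,v\}\subseteq N_i$ with
\[
2r_i<d_X(u,v)\le(10^h-1)r_i .
\]

\begin{lemma}\label{lem:matchings}
There is $\gamma=2^{O(d)}10^{hd}$ such that each $E_i$ splits into $\gamma$ possibly empty matchings $M_i^1,\dots,M_i^\gamma$, where the endpoints of each matching form a $2r_i$-separated set.
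\end{lemma}
\begin{proof}
Two pairs \emph{conflict} if an endpoint of one is within distance $2r_i$ of an endpoint of the other. By Lemma~\ref{lem:packing}, at most $2\cdot800^d$ points of $N_i$ are within distance $2r_i$ of a given pair, and each belongs to at most $(400\cdot10^h)^d$ pairs. So a pair conflicts with fewer than $\gamma=\lceil2\cdot800^d(400\cdot10^h)^d\rceil$ others. Color the pairs greedily.
\end{proof}

We build one tree for each $p\in\{0,\dots,h-1\}$ and $c\in\{1,\dots,\gamma\}$. Fix $p$ and $c$. Call $i$ \emph{active} if $i\equiv p\pmod h$. Let $M_i=M_i^c$ for active $i$, and $M_i=\emptyset$ otherwise.

\begin{tcolorbox}[colback=gray!10,colframe=gray!40]
\textbf{Construction.} Initially every point is the root of its own tree. In round $i=0,1,2,\dots$, let $\rho_i(x)$ be the root of the tree containing $x$ at the start of the round, and perform two steps.
\begin{enumerate}
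\item \textbf{[Net edges.]} Choose an $r_i$-net $R_i$ of the set of roots that contains $\rho_i(u)$ for every endpoint $u$ of $M_i$. Make each root outside $R_i$ a child of a nearest point of $R_i$.
\item \textbf{[Cross edges.]} For each $\{u,v\}\in M_i$, with its endpoints named in either order, make $\rho_i(v)$ a child of $\rho_i(u)$.
\end{enumerate}
\end{tcolorbox}

An inactive round can always be carried out. An active round can be carried out provided that the roots $\rho_i(u)$ of the endpoints are pairwise more than $r_i$ apart, which we verify next. In either step, a root that receives a child is still a root when the step ends. So the graph remains a rooted forest, and \emph{the path from a point to its root contains at most two edges from each round}.

\begin{lemma}\label{lem:lengths}
Every active round $i$ can be carried out, and the following hold.
\begin{enumerate}
\item[(a)] An edge created in round $j\le i$ has length at most $10^{i+j}$, unless it is a cross edge of round $i$.
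\item[(b)] $d_X(x,\rho_i(x))\le2r_i/9$ for every $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the active rounds. A net edge of round $j<i$ has length at most $r_j\le10^{i+j}$. If round $j<i$ has a cross edge, then $j$ is active, so $j\le i-h$. By (b) for round $j$, this edge has length at most
\[
(10^h-1)r_j+4r_j/9\ \le\ 10^{h+2j}\ \le\ 10^{i+j}.
\]
This proves (a) for $j<i$. Following the path from $x$ to $\rho_i(x)$, we get
\[
d_X(x,\rho_i(x))\ \le\ 2\sum_{j<i}10^{i+j}\ \le\ 2r_i/9,
\]
which is (b). Hence the roots of distinct endpoints of $M_i$ are more than $2r_i-4r_i/9>r_i$ apart, and round $i$ can be carried out. Its net edges have length at most $r_i=10^{i+i}$, which completes (a).
\end{proof}

Stop after the first round in which $r_i$ is at least the diameter of $X$. In that round $M_i$ is empty and $R_i$ is a single point, so we obtain a rooted spanning tree $T$.

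\begin{claim}\label{clm:capture}
Let $u$ be an endpoint of $M_i$, and let $d_X(x,u)\le r_{i-1}$. After Step~1 of round $i$, the root of $x$ is $\rho_i(u)$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:lengths}(b), $d_X(\rho_i(x),\rho_i(u))\le(\frac29+\frac1{100}+\frac29)r_i<r_i/2$. Since $R_i$ is $r_i$-separated and contains $\rho_i(u)$, the unique point of $R_i$ nearest to $\rho_i(x)$ is $\rho_i(u)$.
\end{proof}

\begin{claim}\label{clm:children}
A vertex gains at most $\kappa$ children in each round.
\end{claim}
\begin{proof}
The roots at the start of round $j$ are $r_{j-1}$-separated: they lie in $R_{j-1}$ if $j\ge1$, and for $j=0$ this follows from the scaling. A vertex and the children it gains in Step~1 lie in a ball of radius $r_j$. By Lemma~\ref{lem:packing}, there are at most $\kappa-1$ such children. Step~2 adds at most one more.
\end{proof}

\subsection{Phase 2: Replacing Stars by Paths}

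For each vertex $z$ of $T$, list its children $z_1,\dots,z_k$ in order of arrival, breaking ties within a step arbitrarily. Replace the edges from $z$ to its children by the path $z,z_1,\dots,z_k$, and call the resulting graph $S$.

The graph $S$ is connected and has at most $|X|-1$ edges, so it is a spanning tree. A vertex has at most two neighbors on its parent's path and at most one on its own path. Thus $S$ has maximum degree at most $3$.

\begin{lemma}\label{lem:stretch}
Let $\{u,v\}\in M_i$, and let $d_X(x,u)\le r_{i-1}$ and $d_X(y,v)\le r_{i-1}$. Then
\[
d_S(x,y)\le d_X(x,y)+22\kappa r_i .
\]
\end{lemma}
\begin{proof}
Consider an edge $(z,z_t)$ of $T$ created in round $j\le i$. Applying the triangle inequality through $z$ to each edge of the path $z,z_1,\dots,z_t$ gives
\begin{equation}\label{eq:triangle}
d_S(z,z_t)\ \le\ d_X(z,z_t)+2\sum_{s<t}d_X(z,z_s).
\end{equation}
If $z$ gains a child through a cross edge of round $i$, that child is the last to arrive in rounds $0,\dots,i$. Hence Lemma~\ref{lem:lengths}(a) applies to every term of the sum. By Claim~\ref{clm:children},
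\begin{equation}\label{eq:detour}
d_S(z,z_t)\ \le\ d_X(z,z_t)+2\kappa\sum_{\ell\le j}10^{i+\ell}\ \le\ d_X(z,z_t)+3\kappa\cdot10^{i+j}.
\end{equation}

Put $a=\rho_i(u)$ and $b=\rho_i(v)$. By Claim~\ref{clm:capture}, $T$ has a path from $x$ up to $a$ that was complete before Step~2 of round $i$. It has at most two edges from each round $j\le i$. By~\eqref{eq:detour} and Lemma~\ref{lem:lengths}(a), the ends of such an edge are within distance $4\kappa\cdot10^{i+j}$ in $S$. Therefore
\[
d_S(x,a)\ \le\ 8\kappa\sum_{j\le i}10^{i+j}\ \le\ 9\kappa r_i,
\]
and likewise $d_S(b,y)\le9\kappa r_i$. Finally, $(a,b)$ is a cross edge of round $i$, so~\eqref{eq:detour} and Lemma~\ref{lem:lengths}(b) give
\[
d_S(a,b)\ \le\ d_X(x,y)+2\left(\tfrac1{100}+\tfrac29\right)r_i+3\kappa r_i\ \le\ d_X(x,y)+4\kappa r_i .
\]
Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
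Take the trees $S$ for all choices of $(p,c)$. There are $h\gamma=O(\eps^{-d}\log(1/\eps))$ of them, since $10^h=O(\kappa/\eps)$. Given distinct $x,y\in X$, choose $i\ge0$ with
\[
10^{h-3}r_i\le d_X(x,y)<10^{h-1}r_i .
\]
Choose $u,v\in N_i$ within distance $r_{i-1}$ of $x$ and $y$, respectively. Then $d_X(u,v)$ differs from $d_X(x,y)$ by at most $r_i/50$. As $10^{h-3}\ge22$, the pair $\{u,v\}$ belongs to $E_i$, and hence to some $M_i^c$. In the tree $S$ indexed by $(i\bmod h,\,c)$, Lemma~\ref{lem:stretch} and~\eqref{eq:h} give
\[
d_S(x,y)\ \le\ d_X(x,y)+22\kappa r_i\ \le\ (1+\eps)d_X(x,y).\qedhere
\]
\end{proof}

\begin{remark}[Dependence on the dimension]\label{rem:dim}
The constant in Theorem~\ref{thm:cover} is $2^{O(d^2)}$. Allowing degree $4$ reduces it to $(O(d))^d$, which is no larger than the corresponding factor in~\cite{La26}. In Phase~2, put $z_0=z$ and join $z_t$ to $z_{\lfloor t/2\rfloor}$ instead of $z_{t-1}$, in the manner of the binary trees of~\cite{CCL24}. A vertex then has at most three neighbors among its parent and siblings, and at most one among its children. The sum in~\eqref{eq:triangle} now runs only over $s=\lfloor t/2\rfloor,\lfloor t/4\rfloor,\dots,1$. The children from one round have at most $\kappa$ consecutive indices, so at most $1+\log_2\kappa=O(d)$ of them occur in this sum. We may therefore replace $\kappa$ by $1+\log_2\kappa$ in Lemma~\ref{lem:stretch} and in~\eqref{eq:h}. This gives $(O(d)/\eps)^d\log(1/\eps)$ trees, with an absolute implied constant.
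\end{remark}

\begin{remark}[Degree two is impossible]\label{rem:paths}
In the $s\times s$ integer grid in the plane, all distances lie between $1$ and $2s$. A spanning path keeps at most $8s$ other points within distance $4s$ of a given point. So a cover by paths with stretch at most $2$ needs at least $(s^2-1)/(8s)$ paths, although the doubling dimension is bounded.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADMSS95}
S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid.
Euclidean spanners: short, thin, and lanky. In \emph{STOC}, 1995.

\bibitem{BFN19}
Y.~Bartal, N.~Fandina, and O.~Neiman.
Covering metric spaces by few trees. In \emph{ICALP}, 2019. arXiv:1905.07559.

\bibitem{CGMZ05}
T-H.~H. Chan, A.~Gupta, B.~M. Maggs, and S.~Zhou.
On hierarchical routing in doubling metrics. In \emph{SODA}, 2005.

\bibitem{CCL24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
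Optimal Euclidean tree covers. In \emph{SoCG}, 2024. arXiv:2403.17754.

\bibitem{FL22}
A.~Filtser and H.~Le.
Locality-sensitive orderings and applications to reliable spanners. In \emph{STOC}, 2022. arXiv:2101.07428.

\bibitem{GGN04}
J.~Gao, L.~J. Guibas, and A.~Nguyen.
Deformable spanners and applications. In \emph{SoCG}, 2004.

\bibitem{KLMS22}
O.~Kahalon, H.~Le, L.~Milenkovi\'c, and S.~Solomon.
Can't see the forest for the trees: navigating metric spaces by bounded hop-diameter spanners. In \emph{PODC}, 2022. arXiv:2107.14221.

\bibitem{KRY96}
S.~Khuller, B.~Raghavachari, and N.~E. Young.
Low-degree spanning trees of small weight. \emph{SIAM Journal on Computing}, 25(2), 1996. arXiv:cs/0205043.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}. Addison-Wesley, third edition, 1997.

\bibitem{La26}
A.~La, H.~Le, S.~Solomon, C.~Than, Vinayak, S.~Yang, and T.~Zhang.
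Optimal bounds for spanners and tree covers in doubling metrics. In \emph{SoCG}, LIPIcs 367, article 68, 2026. Full version: arXiv:2508.11555.

\bibitem{LS19}
H.~Le and S.~Solomon.
Truly optimal Euclidean spanners. In \emph{FOCS}, 2019.

\bibitem{LS23}
H.~Le and S.~Solomon.
A unified framework for light spanners. In \emph{STOC}, 2023.

\end{thebibliography}

\end{document}
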